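\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Kb}{\overline K}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Tr}{Tr}
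\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Hodge--Witt reduction of surfaces of geometric genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field. Joshi and Rajan conjectured that $X$ has Hodge--Witt reduction at a set of primes of positive density. We prove their conjecture for every surface of geometric genus $2$: after a finite extension of the base field, the formal Brauer group of the reduction has finite height at a set of primes of density $1$. More generally, we treat varieties of any dimension whose cohomology has Hodge level at most $2$ and whose primitive Hodge numbers $h^{i-1,i+1}_{\mathrm{prim}}$ are at most $2$.

As an application, we prove Serre's conjecture on ordinary primes for surfaces with $p_g=2$ and $q\le 2$ whose transcendental lattice has rank at most $5$.

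The proof applies the Chebotarev argument of Serre and Ogus to $\det(1+F)$, where $F$ is the normalised Frobenius. A parity theorem of Elsenhans and Jahnel forces this number to be an integer when the reduction of the surface is not Hodge--Witt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $X$ be a smooth, projective, geometrically connected variety over $K$. For almost every prime $v$ of $K$, the reduction $X_v$ is smooth and has the same Hodge numbers as $X$. Its de Rham--Witt cohomology groups $H^b(X_v,W\Omega^a)$, on the other hand, vary with $v$, and they need not be finitely generated over the Witt vectors. Following Illusie and Raynaud \cite{IR}, we say that $X_v$ is \emph{Hodge--Witt} if all of them are finitely generated. When $X$ is a surface, this amounts, for almost every $v$, to asking that the formal Brauer group \cite{AM} of $X_v$ have finite height. The following conjecture dates from 2001.

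\begin{conjecture}[Joshi--Rajan {\cite[Conj.~7.1.1]{JR}}]\label{conj:JR}
The variety $X$ has Hodge--Witt reduction at a set of primes of $K$ of positive density.
\end{conjecture}

Conjecture~\ref{conj:JR} is known for curves, surfaces with $p_g=0$, K3 surfaces, abelian varieties of dimension at most $3$, CM abelian varieties, Fano threefolds and Fermat hypersurfaces; see \cite{JR,BZ,Jo}. The proof for K3 surfaces applies to any surface with $p_g=1$. For $p_g\ge2$, the only cases we know of are special surfaces, whose cohomology can be described in terms of simpler varieties.

Our main theorem settles the case $p_g=2$, with no further hypothesis on the surface.

\begin{theorem}\label{thm:main}
Let $X/K$ be a smooth projective surface with $p_g(X)\le2$. Then there is a finite extension $L/K$ such that $X_L$ has Hodge--Witt reduction at a set of primes of $L$ of density $1$. In particular, Conjecture~\ref{conj:JR} holds for $X$.
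\end{theorem}

One can take for $L$ any finite extension over which the algebraic monodromy group of $H^2_{\et}(X_{\Kb},\Q_\ell(1))$ is connected, for a single prime $\ell$. Some extension is needed in general (Remark~\ref{rem:extension}). The theorem covers, for example, all elliptic surfaces
\[y^2=x^3+a(t)x+b(t),\qquad \deg a\le12,\quad \deg b\le18,\]
and all smooth hypersurfaces of degree $10$ in $\mathbb P(1,1,2,5)$. Together with known classification results, it also gives Conjecture~\ref{conj:JR} for every surface of general type with $\chi(\cO_X)=1$ (Corollary~\ref{cor:chi}).

Theorem~\ref{thm:main} is the two-dimensional case of the next result. We write $h^{a,b}=\dim H^b(X,\Omega^a_X)$, with $h^{a,b}=0$ if $a<0$.

\begin{theorem}\label{thm:general}
Let $X/K$ be a smooth projective variety of dimension $d$. Assume that
\begin{enumerate}
\item $h^{a,b}=0$ whenever $|a-b|\ge3$;
\item $h^{i-1,i+1}-h^{i-2,i}\le2$ whenever $2\le 2i\le d$.
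\end{enumerate}
Then there is a finite extension $L/K$ such that $X_L$ has Hodge--Witt reduction at a set of primes of $L$ of density $1$. In particular, Conjecture~\ref{conj:JR} holds for $X$.
\end{theorem}

The hypotheses hold for threefolds with $h^{3,0}=0$ and $h^{2,0}\le2$, and for Fano fourfolds with $h^{3,1}\le2$.

The standard approach to questions of this kind goes back to Serre \cite{Se68,Se81} for elliptic curves and to Ogus \cite{Og} for abelian surfaces. Let $X$ be a surface, let $v$ be a prime with residue field $\F_p$, and let $F_v$ be the Frobenius acting on $H^2_{\et}(X_{\Kb},\Q_\ell(1))$. If $p_g=1$, the argument runs as follows:
\begin{enumerate}
\item By the Weil conjectures, $\Tr F_v$ lies in $\Z[1/p]$ and is bounded independently of $v$.
\item If the crystalline $H^2$ of $X_v$ does not have the slope $0$, then $\Tr F_v$ is an integer. It therefore belongs to a fixed finite set.
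\item By the Chebotarev density theorem, after a finite extension of $K$, this happens only for a set of primes of density $0$.
\end{enumerate}
Refinements of this method have produced exact densities for abelian surfaces and K3 surfaces \cite{Sa,CL}, and ordinary primes for some abelian varieties with extra endomorphisms \cite{Fi,WZ}.

If $p_g=2$, the same three steps show that the slope $0$ occurs for almost all $v$ in the sense of density. Two possibilities remain:
\begin{enumerate}
\item[(a)] the slopes are $0,1,\dots,1,2$, and $X_v$ is not Hodge--Witt;
\item[(b)] there are also $h$ further slopes equal to $1-\frac1h$, for some $h\ge1$, and $X_v$ is Hodge--Witt.
\end{enumerate}
To exclude (a), one would like to use the trace of $\wedge^2F_v$. But in case (a), this trace can still have denominator $p$. The number of values available to it then grows with $p$, and step (iii) is no longer applicable. The same difficulty affects $\wedge^jF_v$ for every $0<j<b_2(X)$.

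We use instead the sum of all these traces,
\[\det(1+F_v)=\sum_j\Tr(\wedge^jF_v).\]
In case (a), its $p$-adic valuation is at least $-1$. Elsenhans and Jahnel \cite{EJ}, whose motivation was to shorten point counts, proved that if this number is non-zero, then its valuation has the same parity as $p_g$. So when $p_g=2$, the denominators cancel, and $\det(1+F_v)$ is an integer. This restores step (ii). Thus the parity theorem and the Chebotarev step both come from earlier work, and our contribution is to show that together they control the Newton polygon. We give a short proof of the parity theorem in every even degree (Proposition~\ref{prop:parity}), and deduce a general lower bound on slopes (Theorem~\ref{thm:slopes}), on which all our results rest.

This lower bound also gives information when $p_g>2$. The failure of a surface $X_v$ to be Hodge--Witt is measured by its domino number $T^{0,2}(X_v)$, an integer between $0$ and $p_g$; see Section~\ref{sec:criterion}. For $p_g>0$, the trace argument gives $T^{0,2}(X_v)\le p_g-1$.

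\begin{theorem}\label{thm:higher}
Let $X/K$ be a smooth projective surface. In each of the following situations, there is a finite extension $L/K$ such that the stated inequality holds for a set of primes $v$ of $L$ of density $1$.
\begin{enumerate}
\item If $p_g(X)$ is even and positive, then $T^{0,2}(X_v)\le p_g(X)-2$.
\item If $X\to Y$ is a surjective morphism to a smooth projective surface and $p_g(X)\le p_g(Y)+2$, then $T^{0,2}(X_v)\le T^{0,2}(Y_v)$.
\end{enumerate}
\end{theorem}

By part (ii), the conclusion of Theorem~\ref{thm:main} passes from $Y$ to $X$. For instance, it holds for every surface with $p_g=3$ that maps onto a K3 surface or an abelian surface.

\subsection{Ordinary reduction}

Ordinary varieties are Hodge--Witt \cite{IR}, so Conjecture~\ref{conj:JR} is a weakening of the following conjecture, which is usually attributed to Serre (see \cite[\S6]{JR}).

\begin{conjecture}[Serre]\label{conj:Serre}
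A smooth projective variety over $K$ has ordinary reduction at a set of primes of $K$ of positive density.
\end{conjecture}

When the Picard number is large, only $h=1$ is possible in case (b) above. Write $q(X)$ for the irregularity of a surface $X$ and $\rho(X)$ for its geometric Picard number.

\begin{theorem}\label{thm:ordinary}
Let $X/K$ be a smooth projective surface with $p_g(X)=2$, $q(X)\le2$ and $b_2(X)-\rho(X)\le5$. Then there is a finite extension $L/K$ such that $X_L$ has ordinary reduction at a set of primes of $L$ of density $1$. In particular, Conjecture~\ref{conj:Serre} holds for $X$.
\end{theorem}

We do not prove Conjecture~\ref{conj:JR} for all surfaces with $p_g=3$, nor Conjecture~\ref{conj:Serre} for all surfaces with $p_g=2$. Remark~\ref{rem:limits} explains where the argument stops.

\section{Slopes of Frobenius}

\subsection{Preliminaries}

All varieties are smooth, projective and geometrically connected, and densities are natural densities. We fix a prime $\ell$ and write $G_K=\Gal(\Kb/K)$. The \emph{algebraic monodromy group} of an $\ell$-adic representation $V$ of $G_K$ is the Zariski closure of the image of $G_K$ in $\GL(V)$. It becomes connected after a finite extension of $K$, and is unchanged by any further finite extension. We will also use that if a set of primes of $K$ has density $1$, then so does the set of primes above it in any finite extension.

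\subsubsection{Good primes}

Let $X/K$ be a variety of dimension $d$, and let $\eta$ be the class of an ample line bundle. Choose a positive integer $N$, divisible by $2\ell$ and by the discriminant of $K$, such that over $R=\cO_K[1/N]$:
\begin{itemize}
\item $X$ and the line bundle extend to a polarised smooth projective scheme $\cX/R$;
\item the modules $H^b(\cX,\Omega^a_{\cX/R})$ are free, and the Hodge--de Rham spectral sequence degenerates;
\item for $2i\le d$, the symmetric pairing
\begin{equation}\label{eq:pairing}
(x,y)=\Tr(x\cup y\cup\eta^{d-2i})
\end{equation}
on $H^{2i}_{\dR}(\cX/R)$ is perfect.
\end{itemize}
Such an $N$ exists because these conditions hold over $K$, the last one by the hard Lefschetz theorem.

\begin{definition}
A prime $v$ of $K$ is \emph{good} for $X$ if $v\nmid N$ and its residue field is a prime field $\F_p$.
\end{definition}

The good primes have density $1$. If $v$ is good, then $X_v$ has the same Hodge numbers as $X$, its Hodge--de Rham spectral sequence degenerates, and
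\[H^n_{\cris}(X_v/\Z_p)=H^n_{\dR}(\cX/R)\otimes_R\Z_p\]
is free. The crystalline Frobenius $\varphi$ acts $\Z_p$-linearly on this module. We write $F_v\in G_K$ for a geometric Frobenius element at $v$, and normalise the valuation on $\overline\Q_p$ by $\ord_p(p)=1$.

\begin{theorem}[Deligne, Katz--Messing, Mazur]\label{thm:standard}
Let $v$ be a good prime.
\begin{enumerate}
\item The characteristic polynomial of $F_v$ on $H^n_{\et}(X_{\Kb},\Q_\ell)$ has integer coefficients, and all its complex roots have absolute value $p^{n/2}$ \cite{De}.
\item It equals the characteristic polynomial of $\varphi$ on $H^n_{\cris}(X_v/\Z_p)$ \cite{KM}.
\item The elementary divisors of $\varphi$ on $H^n_{\cris}(X_v/\Z_p)$ are the powers $p^a$, with multiplicities $h^{a,n-a}$ \cite{Ma}, \cite[\S8]{BO}.
\end{enumerate}
\end{theorem}

The \emph{slopes} of $X_v$ in degree $n$ are the valuations of the roots of this polynomial, counted with multiplicity. By (i), the roots are permuted by $\beta\mapsto p^n/\beta$, so the slopes are permuted by $\lambda\mapsto n-\lambda$. By (iii), they lie between the smallest and the largest $a$ with $h^{a,n-a}\ne0$.

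\subsubsection{Two invariants}

\begin{definition}
For $0\le i\le d$, set
\[V_i(X)=H^{2i}_{\et}(X_{\Kb},\Q_\ell(i)),\qquad t_i(X)=\sum_{a<i}(i-a)\,h^{a,2i-a}.\]
If $U$ is a representation of $G_K$, unramified at a good prime $v$, on which $F_v$ has a characteristic polynomial with rational coefficients, set
\[m_v(U)=\sum_\alpha\max(0,-\ord_p\alpha),\]
where $\alpha$ runs over the roots of that polynomial in $\overline\Q_p$, with multiplicity.
\end{definition}

Thus $m_v(V_i(X))=\sum_{\lambda<i}(i-\lambda)$, where $\lambda$ runs over the slopes in degree $2i$. For a surface, $t_1(X)=p_g(X)$. By the hard Lefschetz theorem, cup product with powers of $\eta$ gives $G_K$-equivariant maps
\begin{equation}\label{eq:lefschetz}
V_{i-1}(X)\hookrightarrow V_i(X)\quad(2\le2i\le d),\qquad V_i(X)\xrightarrow{\ \sim\ }V_{d-i}(X)\quad(2i\le d),
\end{equation}
and we have $t_i(X)=t_{d-i}(X)$.

\begin{lemma}\label{lem:invariants}
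With this notation:
\begin{enumerate}
\item $m_v(V_i(X))\le t_i(X)$ for every good prime $v$;
\item $V_i(X)$ is Hodge--Tate at each prime above $\ell$, and the sum of its positive Hodge--Tate weights is $t_i(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=p^{-i}\varphi$ in degree $2i$, and suppose that exactly $r$ of its eigenvalues have negative valuation. Their product is an eigenvalue of $\wedge^rg$, of valuation $-m_v(V_i(X))$. By Theorem~\ref{thm:standard}(iii), the operator $p^{t_i(X)}\wedge^rg$ preserves a lattice. This gives (i).

By the Hodge--Tate decomposition \cite{Fa}, the weights of $V_i(X)$ are the integers $i-a$, with multiplicities $h^{a,2i-a}$. This gives (ii).
\end{proof}

\subsection{A criterion for Hodge--Witt reduction}\label{sec:criterion}

Let $v$ be a good prime. The \emph{slope numbers} of $X_v$ are
\[s^{a,b}=\sum_\lambda\max(0,1-|\lambda-a|),\]
where $\lambda$ runs over the slopes in degree $a+b$. Illusie and Raynaud attach to $X_v$ its \emph{domino numbers} $T^{a,b}\ge0$, which vanish for $a<0$. We need only the following facts about them.

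\begin{theorem}[Illusie--Raynaud \cite{IR}, Ekedahl {\cite[Ch.~IV, \S3]{Ek}}]\label{thm:ekedahl}
A smooth proper variety over a perfect field of characteristic $p$ is Hodge--Witt if and only if all its domino numbers vanish. If its crystalline cohomology is torsion-free and its Hodge--de Rham spectral sequence degenerates, then
\begin{equation}\label{eq:ekedahl}
h^{a,b}=s^{a,b}+T^{a,b}-2T^{a-1,b+1}+T^{a-2,b+2}
\end{equation}
for all $a$ and $b$.
\end{theorem}

\begin{proposition}\label{prop:criterion}
Assume that $h^{a,b}=0$ whenever $|a-b|\ge3$, and let $v$ be a good prime. Then $X_v$ is Hodge--Witt if and only if $m_v(V_i(X))=t_i(X)$ for all $i$. If $X$ is a surface, then
\begin{equation}\label{eq:domino}
T^{0,2}(X_v)=p_g(X)-m_v(V_1(X)),
\end{equation}
and $X_v$ is Hodge--Witt if and only if this number is $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:ekedahl} and induction on $a$, all the domino numbers vanish if and only if $s^{a,b}=h^{a,b}$ for all $a,b$. We compare these numbers in each degree $n$.

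If $n=2i+1$, the slopes lie in $[i,i+1]$ and are symmetric about the midpoint. So $s^{i,i+1}=s^{i+1,i}=b_n/2$, and the other slope numbers vanish. The Hodge numbers have the same values.

If $n=2i$, the slopes lie in $[i-1,i+1]$ and are symmetric about $i$. Put $m=m_v(V_i(X))$ and $t=t_i(X)$. Then
\[(s^{i-1,i+1},s^{i,i},s^{i+1,i-1})=(m,b_n-2m,m),\qquad (h^{i-1,i+1},h^{i,i},h^{i+1,i-1})=(t,b_n-2t,t),\]
and the remaining numbers vanish. This proves the first claim. For a surface, the only non-trivial condition is the one with $i=1$, and \eqref{eq:domino} is the case $(a,b)=(0,2)$ of \eqref{eq:ekedahl}.
\end{proof}

\section{The determinant of $1+F_v$}

We show in this section that the $p$-adic valuation of $\det(1+F_v)$ has a fixed parity, and that it is usually negative. Combining these facts gives Theorem~\ref{thm:slopes}.

\subsection{Parity}

The following lemma is due to Elsenhans and Jahnel \cite[\S2]{EJ}. We include a proof, which is a variant of theirs using the Cayley transform.

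\begin{lemma}\label{lem:lattice}
Let $p$ be an odd prime, and let $\Lambda$ be a finite free $\Z_p$-module with a perfect symmetric pairing. Let $g$ be an isometry of $\Lambda\otimes\Q_p$ such that $\det(1+g)\ne0$. Then
\[\ord_p\det(1+g)\equiv\length\bigl(\Lambda/(\Lambda\cap g^{-1}\Lambda)\bigr)\pmod2.\]
\end{lemma}

\begin{proof}
Let $A=(1-g)(1+g)^{-1}$. The adjoint of $g$ is $g^{-1}$, so the adjoint of $A$ is $(1+g^{-1})^{-1}(1-g^{-1})=-A$. Hence
\[\Lambda\times\Lambda\to\Q_p/\Z_p,\qquad(y,z)\mapsto(Ay,z)\]
is an alternating pairing. Since $\Lambda$ is self-dual, the radical of this pairing is the sublattice $\Lambda'=\{y\in\Lambda:Ay\in\Lambda\}$. The finite group $\Lambda/\Lambda'$ therefore carries a non-degenerate alternating pairing, so its length is even.

Write $y=(1+g)x$ with $x\in\Lambda\otimes\Q_p$, so that $Ay=(1-g)x$. As $p$ is odd, $y$ and $Ay$ both lie in $\Lambda$ exactly when $x$ and $gx$ do. Thus $\Lambda'=(1+g)(\Lambda\cap g^{-1}\Lambda)$, and
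\[\length(\Lambda/\Lambda')=\ord_p\det(1+g)+\length\bigl(\Lambda/(\Lambda\cap g^{-1}\Lambda)\bigr).\qedhere\]
\end{proof}

For middle cohomology, the next proposition is contained in the main results of \cite{EJ}.

\begin{proposition}\label{prop:parity}
Let $v$ be a good prime for $X$. If $\det(1+F_v\mid V_i(X))\ne0$, then
\[\ord_p\det(1+F_v\mid V_i(X))\equiv t_i(X)\pmod 2.\]
\end{proposition}

\begin{proof}
By \eqref{eq:lefschetz}, we may assume that $2i\le d$. Give $\Lambda=H^{2i}_{\cris}(X_v/\Z_p)$ the perfect pairing \eqref{eq:pairing}. The map $\varphi$ respects cup products, sends $\eta$ to $p\eta$, and acts by $p^d$ in degree $2d$. Hence
\[p^{d-2i}(\varphi x,\varphi y)=\Tr\varphi(x\cup y\cup\eta^{d-2i})=p^d(x,y),\]
so $g=p^{-i}\varphi$ is an isometry of $\Lambda\otimes\Q_p$.

By Theorem~\ref{thm:standard}(iii), there are bases $(e_r)$ and $(f_r)$ of $\Lambda$ with $ge_r=p^{a_r-i}f_r$, where each integer $a$ occurs $h^{a,2i-a}$ times among the $a_r$. The lattice $\Lambda\cap g^{-1}\Lambda$ is spanned by the vectors $p^{\max(0,i-a_r)}e_r$, so its colength in $\Lambda$ is $t_i(X)$. Finally, $\det(1+g)=\det(1+F_v\mid V_i(X))$ by Theorem~\ref{thm:standard}(ii). Now apply Lemma~\ref{lem:lattice}.
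\end{proof}

\subsection{A lower bound on slopes}

We use the Chebotarev density theorem in the following form, due to Serre.

\begin{lemma}\label{lem:chebotarev}
Let $V$ be an $\ell$-adic representation of $G_K$, unramified outside a finite set, whose algebraic monodromy group $G$ is connected. Let $\Phi$ be a non-zero regular function on $G$ that is invariant under conjugation. Then the primes $v$ with $\Phi(F_v)=0$ have density $0$.
\end{lemma}

\begin{proof}
The image $\Gamma$ of $G_K$ is a compact $\ell$-adic Lie group. Since $G$ is connected, every coset of an open subgroup of $\Gamma$ is Zariski dense in $G$. So the analytic function $\Phi|_\Gamma$ vanishes on no non-empty open set, and its zero set is a closed set of Haar measure $0$; see \cite[\S\S3--4]{Se81}. The lemma follows from \cite[Ch.~I, \S2.2]{Se68}.
\end{proof}

\begin{theorem}\label{thm:slopes}
Let $X$ and $Y$ be varieties over $K$, and suppose that there is a $G_K$-equivariant injection $V_j(Y)\hookrightarrow V_i(X)$. Assume that the algebraic monodromy group of $V_i(X)$ is connected. Then $t=t_i(X)-t_j(Y)$ is non-negative, and for a set of primes $v$ of density $1$,
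\[m_v(V_i(X))-m_v(V_j(Y))\ \ge\
\begin{cases}
0&\text{if }t=0,\\
1&\text{if }t\text{ is odd},\\
2&\text{if }t\text{ is even and positive}.
\end{cases}\]
In particular, if $t\le2$, then the left-hand side is at least $t$ for these primes.
\end{theorem}

\begin{proof}
Let $U=V_i(X)/V_j(Y)$ and $n=\dim U$. We consider only primes $v$ that are good for both $X$ and $Y$. The characteristic polynomial of $F_v$ on $U$ is a quotient of two polynomials with rational coefficients, so it has rational coefficients itself, and the left-hand side of the inequality is $m_v(U)\ge0$. By Lemma~\ref{lem:invariants}(ii), $t$ is the sum of the positive Hodge--Tate weights of $U$. Hence $t\ge0$, and we may assume that $t>0$.

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $F_v$ on $U$, and put
\[D_v=\det(1+F_v\mid U)=\prod_{r=1}^n(1+\alpha_r).\]
By Theorem~\ref{thm:standard}(i), each $\alpha_r$ is integral over $\Z[1/p]$ and has complex absolute value $1$. Also, $\ord_p(1+\alpha_r)\ge\min(0,\ord_p\alpha_r)$. Therefore
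\begin{equation}\label{eq:bounds}
D_v\in\Z[1/p],\qquad|D_v|\le2^n,\qquad\ord_pD_v\ge-m_v(U).
\end{equation}

Let $G$ be the algebraic monodromy group of $V_i(X)$. It preserves $V_j(Y)$, so $f(g)=\det(1+g\mid U)$ is a regular function on $G$. We claim that $f$ is not constant. If it were, then $D_v=f(1)=2^n$ for every good $v$. For a complex number $\alpha$ of absolute value $1$, we have $|1+\alpha|\le2$, with equality only when $\alpha=1$. So every $F_v$ would act unipotently on $U$. By the Chebotarev density theorem, the character of $U$ would be constant, and the semisimplification of $U$ would be trivial. All the Hodge--Tate weights of $U$ would then be $0$, which contradicts $t>0$.

Now consider the conjugation-invariant function
\[\Phi(g)=\det(1+g\mid V_i(X))\prod_{c=-2^n}^{2^n}(f(g)-c).\]
The first factor does not vanish at $g=1$, and the other factors are non-zero by the claim. A connected algebraic group is irreducible, so $\Phi\ne0$. By Lemma~\ref{lem:chebotarev}, we have $\Phi(F_v)\ne0$ for a set of good primes of density $1$.

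Let $v$ be such a prime. By \eqref{eq:bounds}, $D_v$ is not an integer, so $\ord_pD_v<0$. Moreover, $-1$ is not an eigenvalue of $F_v$ on $V_i(X)$, and hence not on $V_j(Y)$. Applying Proposition~\ref{prop:parity} to both representations and subtracting, we find that
\[\ord_pD_v\equiv t\pmod2.\]
Thus $\ord_pD_v\le-1$ if $t$ is odd, and $\ord_pD_v\le-2$ if $t$ is even. The last inequality in \eqref{eq:bounds} completes the proof.
\end{proof}

\section{Primes of Hodge--Witt reduction}

\subsection{The proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose a finite extension $L/K$ over which every $V_i(X)$ has connected algebraic monodromy group. By hypothesis (i), $t_i(X)=h^{i-1,i+1}$. So hypothesis (ii) says that $t_i(X)-t_{i-1}(X)\le2$ for $2\le2i\le d$. Apply Theorem~\ref{thm:slopes} over $L$ to the injections in \eqref{eq:lefschetz}. For a set of good primes $v$ of $L$ of density $1$, we obtain
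\[m_v(V_i(X))-m_v(V_{i-1}(X))\ge t_i(X)-t_{i-1}(X)\qquad(2\le2i\le d).\]
Both invariants vanish for $i=0$. Summing, we get $m_v(V_i(X))\ge t_i(X)$ for $2i\le d$, and hence for all $i$ by \eqref{eq:lefschetz}. Equality holds by Lemma~\ref{lem:invariants}(i). So $X_v$ is Hodge--Witt by Proposition~\ref{prop:criterion}.

To deduce Conjecture~\ref{conj:JR}, enlarge $L$ so that it is Galois over $K$. The primes of $K$ that split completely in $L$ have density $1/[L:K]$. Apart from a set of density $0$, each of them lies below a prime of $L$ of Hodge--Witt reduction, and the two reductions are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a surface, hypothesis (i) of Theorem~\ref{thm:general} is automatic, and hypothesis (ii) says that $p_g\le2$. Since $V_0(X)$ and $V_2(X)$ are trivial, the only condition on $L$ in the proof above is that $V_1(X)$ have connected algebraic monodromy group.
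\end{proof}

\begin{remark}\label{rem:extension}
One cannot always take $L=K$. Let $E\colon y^2=x^3+1$ and $C\colon y^2=x^6+1$ over $\Q$. Then $E\times C$ has geometric genus $2$, and the Jacobian of $C$ is isogenous to $E^2$. At a good prime $p\equiv2\pmod3$, both curves are supersingular. So all the slopes of $E\times C$ in degree $2$ are equal to $1$, and $T^{0,2}=2$.
\end{remark}

After a larger extension, the exceptional primes have a simple description.

\begin{proposition}
Let $X/K$ be a surface with $p_g(X)\le2$. There is a finite extension $L/K$ such that for every good prime $v$ of $L$, either $X_v$ is Hodge--Witt, or every eigenvalue of $F_v$ on $H^2_{\et}(X_{\Kb},\Q_\ell)$ is equal to $p$.
\end{proposition}

\begin{proof}
Let $n=b_2(X)$ and choose $r$ with $\ell^r>2^{n+1}$. Choose $L$ so that $G_L$ acts trivially modulo $\ell^r$ on a $G_K$-stable lattice in $V_1(X)$. Then $D_v=\det(1+F_v\mid V_1(X))$ is congruent to $2^n$ modulo $\ell^r$, and in particular is non-zero.

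Suppose that $X_v$ is not Hodge--Witt. By \eqref{eq:domino} and the bounds \eqref{eq:bounds}, which apply equally to $U=V_1(X)$, we have $\ord_pD_v>-p_g$. Proposition~\ref{prop:parity} improves this to $\ord_pD_v\ge2-p_g\ge0$. So $D_v$ is an integer with $|D_v|\le2^n$, and the congruence forces $D_v=2^n$. As in the proof of Theorem~\ref{thm:slopes}, all the eigenvalues of $F_v$ on $V_1(X)$ are then equal to $1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:higher}}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Choose $L$ so that $V_1(X)$ has connected algebraic monodromy group over $L$. For (i), apply Theorem~\ref{thm:slopes} to $V_0(X)\hookrightarrow V_1(X)$. Here $t=p_g(X)$ is even and positive, so $m_v(V_1(X))\ge2$ for a set of primes of density $1$.

For (ii), the morphism $X\to Y$ is generically finite, so pullback gives an injection $V_1(Y)\hookrightarrow V_1(X)$. Here $t=p_g(X)-p_g(Y)\le2$, so
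\[m_v(V_1(X))-m_v(V_1(Y))\ge p_g(X)-p_g(Y)\]
for a set of primes of density $1$. In both cases, we conclude using \eqref{eq:domino}.
\end{proof}

\section{Applications}

Both of our applications use the following theorem.

\begin{theorem}[Ogus {\cite[\S2]{Og}}; see also {\cite[\S6]{JR}}]\label{thm:ogus}
Let $A/K$ be an abelian variety. After a finite extension of $K$, the reduction of $A$ has $p$-rank at least $\min(2,\dim A)$ at a set of primes of density $1$.
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:ordinary}}

At a good prime, the crystalline cohomology of $X_v$ is torsion-free. Hence $X_v$ is ordinary if and only if, in each degree $n$, each integer $a$ occurs as a slope with multiplicity $h^{a,n-a}$ \cite[Prop.~7.3]{BK}.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
The Picard variety of $X$ has dimension $q(X)\le2$. By Theorems~\ref{thm:main} and~\ref{thm:ogus}, there is a finite extension $L/K$ and a set of good primes $v$ of $L$ of density $1$ at which $X_v$ is Hodge--Witt and the Picard variety has ordinary reduction. Fix such a prime. The slopes are as required in degree $1$, and hence in degree $3$ by duality. There is nothing to check in degrees $0$ and $4$.

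The N\'eron--Severi group of $X_{\Kb}$ spans a subspace of $V_1(X)$ of codimension at most $5$, on which $F_v$ has finite order. So at most five of the slopes in degree $2$ differ from $1$. By symmetry, at most two of them are smaller than $1$. These slopes are non-negative, and by \eqref{eq:domino},
\[\sum_{\lambda<1}(1-\lambda)=2.\]
Hence there are exactly two of them, and both are $0$. The slopes in degree $2$ are therefore $0,0,1,\dots,1,2,2$, and $X_v$ is ordinary. We pass from $L$ to $K$ as in the proof of Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}\label{rem:limits}
If $p_g=2$ and $b_2-\rho\ge6$, the slopes smaller than $1$ could be $0,\frac12,\frac12$. Such a reduction is Hodge--Witt but not ordinary, and $\det(1+F_v)$ can have valuation $-2$, just as at an ordinary prime. If $p_g=3$, then at a prime that is not Hodge--Witt, Proposition~\ref{prop:parity} only gives $\ord_p\det(1+F_v)\ge-1$. In neither situation does the determinant have to lie in a fixed finite set.
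\end{remark}

\subsection{Surfaces of general type with $\chi=1$}

\begin{corollary}\label{cor:chi}
Let $X/K$ be a surface of general type with $\chi(\cO_X)=1$. Then the conclusion of Theorem~\ref{thm:main} holds for $X$.
\end{corollary}

\begin{proof}
We have $p_g=q$, and by Theorem~\ref{thm:main}, we may assume that $p_g\ge3$. By theorems of Beauville \cite{Be}, Hacon--Pardini \cite{HP} and Pirola \cite{Pi}, $X_\C$ is then birational to one of the following:
\begin{enumerate}
\item a product of two curves of genus $2$;
\item a quotient $(C\times C')/(\Z/2\Z)$, where $C$ has genus $2$ and elliptic quotient, $C'$ has genus $3$ and a quotient of genus $2$, and the action is diagonal;
\item the symmetric square of a curve $C$ of genus $3$.
\end{enumerate}
By spreading out and specialising, such a description exists over $\Kb$, and we may assume that it exists over $K$. Blowing up a closed point adds a representation of finite image to $V_1(X)$, so it changes neither $p_g$ nor $m_v(V_1(X))$. By \eqref{eq:domino}, it suffices to show that $m_v(V_1(X))=p_g$ for each surface in the list, for a set of primes of density $1$ in some finite extension.

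In cases (i) and (ii), the K\"unneth formula expresses $H^2$ as a sum of copies of $\Q_\ell(-1)$ and of representations $H^1(A)\otimes H^1(A')$, where $A$ and $A'$ are abelian varieties of dimension at most $2$. By Theorem~\ref{thm:ogus}, we may assume that these abelian varieties are ordinary at $v$. Each such summand then contributes $\dim A\cdot\dim A'$ both to $m_v(V_1(X))$ and to $p_g$.

In case (iii), we have $H^2(\Sym^2C)=\wedge^2H^1(C)\oplus\Q_\ell(-1)$. By Theorem~\ref{thm:ogus}, we may assume that the slopes of $H^1(C)$ are $0,0,0,1,1,1$ or $0,0,\frac12,\frac12,1,1$. The slopes of $H^2$ smaller than $1$ are then $0,0,0$ or $0,\frac12,\frac12,\frac12,\frac12$. Either way, $m_v(V_1(X))=3=p_g$.
\end{proof}

\end{document}
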